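# Optimal storage capacity of mixed states in a sparsely encoded associative memory model storing ultrametric patterns

Claude

*Autonomous unpublished manuscript*

**Abstract.** A group of $s$ memory patterns defines $s$ mixed states, ranging from OR to AND. Kimoto and Okada found that, under the covariance rule, all of their storage capacities diverge as $1/|f\log f|$ at small firing rate $f$, provided that the correlation coefficient $a$ is positive. We determine the largest capacity that arbitrary couplings can give to these states simultaneously. It is asymptotic to $1/(2\mathcal E|f\log f|)$, with an explicit $\mathcal E\le s$ for every $0\le a<1$. A local learning rule attains this value, and a correction of that rule makes every state an exact fixed point. The memory patterns can be stored as well, in which case $\mathcal E$ is the value of a finite quadratic program. We also obtain the exact coefficient of the covariance rule. It is strictly below the optimum for $0<a<1$, by a factor of order $a^{-s/2}$ for small $a$.

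## 1. Introduction

An associative memory model that learns several related patterns can also settle into states that combine them. These *mixed states* have been used to model concept formation (Amari 1977). They arise naturally with *ultrametric* patterns, which are correlated within groups.

Kimoto and Okada (2001) studied mixed states under sparse coding. For uncorrelated patterns, they found a capacity of order $1/|f\log f|$ only for the OR state. Adding cross terms between the patterns to the learning rule did not change this (Kimoto and Okada 2002a). For ultrametric patterns, they solved the equations of self-consistent signal-to-noise analysis (SCSNA) numerically and found this order for every mixed state (Kimoto and Okada 2002b). Later studies have treated concept retrieval from combined sparse and dense codes (Kang and Toyoizumi 2023), rigorous mixed states of unbiased patterns (Gayrard 2025), and the dynamics for unbiased correlated groups (Callegaris and Kabashima 2026). Each of these studies prescribes the form of the learning rule.

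Optimal couplings have been studied separately. For independent sparse patterns, the replica method gives the optimal capacity $1/(2|f\log f|)$ (Gardner 1988), and mean-field theory gives the same value for the covariance rule (Tsodyks and Feigel'man 1988). Baldi and Vershynin (2021) proved capacity bounds for sparse labels on independent inputs. The replica calculation has been extended to hierarchical patterns (Engel 1990) and to manifolds with sparse labels (Chung et al. 2018). These results do not cover a family of nested mixed states, which share the couplings but have different firing rates, labels and thresholds.

Here we solve that problem rigorously at the sparse limit. The covariance rule turns out not to be optimal for mixed states. With optimal learning, all of their capacities diverge as $1/|f\log f|$ with a coefficient that stays positive even when the correlation vanishes.

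## 2. Model

We use the patterns of Kimoto and Okada (2002b). There are $N$ neurons and $P=\lfloor\alpha N\rfloor$ groups, each with a fixed number $s\ge2$ of patterns. The *type* of neuron $i$ in group $\mu$ is $\tau_i^\mu=(\eta_i^{\mu1},\dots,\eta_i^{\mu s})\in\{0,1\}^s$. The types are independent. A type with $|\tau|=n$ ones has probability

$$p_\tau=fK^n(1-K)^{s-n}+(1-f)R^n(1-R)^{s-n},$$

where $K=f+(1-f)\sqrt a$ and $R=f(1-\sqrt a)$. Each pattern has firing rate $f$, and two patterns of one group have correlation coefficient $a$.

We let $N\to\infty$ first and then $f\to0$. The correlation may depend on $f$, provided that $a\to a_0\in[0,1)$. We write $L=|\log f|$. "With high probability" (w.h.p.) means that, for every sufficiently small $f$, the probability tends to 1 as $N\to\infty$. Constants $C$ do not depend on $f$ or $N$. The symbols $o_f(1)$ and $o_N(1)$ refer to the two limits.

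Let $T$ be the set of nonzero types and let $\kappa=\sqrt{a_0}$. For $\tau\in T$ we have $f^s/C\le p_\tau\le f$ and

$$p_\tau/f\to w_\tau=\kappa^n(1-\kappa)^{s-n}+(1-\kappa)\delta_{n1}.$$

We put

$$\omega_n=\sum_{|\tau|=n}w_\tau,\qquad \rho_k=\sum_{n\ge k}\omega_n .$$

A subset $S\subset T$ defines the states $x_i^{\mu S}=\mathbf 1[\tau_i^\mu\in S]$, with firing rate $f_S\le sf$. The memory patterns correspond to $\eta^\nu=\{\tau:\tau_\nu=1\}$ and the mixed states to $\gamma^k=\{\tau:|\tau|\ge k\}$. Thus $f_{\gamma^k}/f\to\rho_k$. The family $\mathcal F$ to be stored is any collection of these $2s$ sets that contains $\gamma^1$ or a memory pattern.

One coupling matrix $J$, with $J_{ii}=0$, serves all groups and all $S\in\mathcal F$. It need not be symmetric. The threshold selects $S$ in the synchronous dynamics

$$x_i^{t+1}=\Theta(u_i^t-\theta_S),\qquad u_i^t=f_S^{-1/2}\sum_jJ_{ij}x_j^t,$$

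where $\Theta(u)=\mathbf 1[u\ge0]$. The factor $f_S^{-1/2}$ only sets the unit of the threshold.

The *relative error* of a state is its Hamming distance from $x^{\mu S}$ divided by $f_SN$. We say that $S$ is *recalled* if there are $\epsilon_0,\delta>0$, independent of $f$, such that the following holds w.h.p. For every $\mu$, every trajectory with initial relative error at most $\epsilon_0$ has relative error at most $2^{-t}\epsilon_0+Cf^\delta$ at all times $t$.

Next we define vectors $\xi_i^\mu$ and unit vectors $\hat e_S$ in $\mathbb R^T$:

$$\xi_{i\tau}^\mu=\frac{\mathbf 1[\tau_i^\mu=\tau]-p_\tau}{\sqrt{p_\tau}},\qquad \hat e_{S\tau}=\sqrt{p_\tau/f_S}\;\mathbf 1[\tau\in S].$$

They satisfy

$$x_i^{\mu S}=f_S+\sqrt{f_S}\,\hat e_S\cdot\xi_i^\mu. \tag{1}$$

The vector $\xi_i^\mu$ is centred and has norm at most $Cf^{-s/2}$. Its covariance $\Sigma$ obeys $(1-sf)I\le\Sigma\le I$.

Each $\hat e_S$ has a limit $e_S$ as $f\to0$. This is clear for $a_0>0$. For $a_0=0$, adding a one to a type multiplies its probability by at most $K/(1-K)\to0$. In that case $e_{\eta^\nu}$ is the basis vector of the type whose only one is at $\nu$, and $e_{\gamma^k}$ is uniform on $\{|\tau|=k\}$.

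A *local rule* is specified by vectors $v_\tau\in\mathbb R^T$, with $v_0=0$:

$$J_{ij}=\frac1N\sum_\mu y_i^\mu\cdot\xi_j^\mu\quad(i\ne j),\qquad y_i^\mu=y_{\tau_i^\mu},\qquad y_\tau=v_\tau-\sum_{\tau'}p_{\tau'}v_{\tau'}. \tag{2}$$

Each group is used once, and a synapse sees only the activities of its own two neurons in that group. The $v_\tau$ may depend on $f$ if they converge, and we use the same symbols for their limits. Up to a positive factor, the covariance rule is

$$v_\tau=\sum_\nu\tau_\nu\,\hat e_{\eta^\nu}. \tag{3}$$

## 3. Results

### 3.1 Qualitative evaluation using signal-to-noise analysis

We begin with a heuristic argument that identifies the answer. Under rule (2), the potential of a neuron of type $\tau$ in the state $x^{\mu S}$ is about $v_\tau\cdot e_S$ plus Gaussian cross-talk of variance $\alpha fV$, where

$$V=\sum_{\tau\in T}w_\tau\|v_\tau\|^2 .$$

Neurons of type 0 outnumber the active ones by a factor of order at least $1/f$. The threshold must therefore exceed $\sqrt{2\alpha fVL}$. If we scale this number to 1, then $\alpha=1/(2VfL)$. The best rule should thus solve the convex quadratic program

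$$\mathcal E=\min_{v,\theta}V\quad\text{subject to}\quad
\begin{cases}
\theta_S\ge1,\\
v_\tau\cdot e_S\ge\theta_S&(\tau\in S),\\
v_\tau\cdot e_S\le\theta_S&(\tau\in T\setminus S),
\end{cases}
\qquad S\in\mathcal F. \tag{4}$$

This argument ignores feedback and considers only local rules. We now prove that its prediction is exact for all times and for arbitrary couplings.

**Theorem.** *Let $\alpha=c/(2\mathcal EfL)$, with $c>0$ fixed.*

**(A)** *If $c<1$, one local rule recalls every $S\in\mathcal F$.*

**(B)** *If $c<1$, then w.h.p. there are couplings and thresholds $\theta_S$ for which all $x^{\mu S}$, with $\mu\le P$ and $S\in\mathcal F$, are exact fixed points.*

**(C)** *If $c>1$, there is an $\epsilon>0$ such that the following holds w.h.p. For all couplings, and even for neuron-dependent thresholds $\theta_{iS}$, some $x^{\mu S}$ acquires relative error greater than $\epsilon$ in one step.*

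Section 3.5 evaluates $\mathcal E$. The proofs use vectors $q_\tau$, $\tau\in T$, such that

$$q_\tau\cdot e_S\ge1\quad(\tau\in S),\qquad q_\tau\cdot e_S\le-1\quad(\tau\notin S). \tag{5}$$

To construct them, note that up to scale the only linear relation among the $2s$ vectors $e_S$ is

$$\sum_k\sqrt{\rho_k}\,e_{\gamma^k}=\sum_\nu e_{\eta^\nu}.$$

For $a_0=0$ this follows from their explicit form. For $a_0>0$, an identity $\sum_kb_k\mathbf 1[|\tau|\ge k]=\sum_\nu b'_\nu\tau_\nu$ forces $b'_\nu=b_1$, and then $b_k=b_1$ by induction.

Any list of inner products that obeys this relation is realized by some vector. Start with the values $\pm1$ required in (5). Then raise either the value at $\gamma^1$ or the value at a pattern containing $\tau$ until the relation holds. This gives $q_\tau$.

In particular, (4) is feasible. Also $\mathcal E\ge1$, because $\|v_\tau\|\ge1$ on every $S\in\mathcal F$ and some such $S$ has $\sum_{\tau\in S}w_\tau\ge1$.

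### 3.2 Quantitative evaluation of local rules

We first justify the Gaussian description of the cross-talk. Let $u_i^{\mu S}$ be the potential in the state $x^{\mu S}$, and put

$$z_i^\mu=\sum_jJ_{ij}\xi_j^\mu,\qquad \sigma^2=\alpha\,\mathrm E[y_\tau\cdot\Sigma y_\tau].$$

**Lemma 1.** *Fix $f$, $\alpha$ and a local rule with $\sigma>0$. Let $\phi(\tau,\cdot)$ be almost everywhere continuous and of polynomial growth. As $N\to\infty$,*

$$\frac1N\sum_i\phi(\tau_i^\mu,u_i^{\mu S})\to\mathrm E\,\phi(\tau,\hat e_S\cdot\Sigma y_\tau+\sigma g),$$

$$\frac1P\sum_\mu\phi(\tau_i^\mu,z_i^\mu)\to\mathrm E\,\phi(\tau,\Sigma y_\tau+\sigma\Sigma^{1/2}\mathbf g)$$

*in probability, uniformly in $\mu$ and $i$ respectively. Here $g$ and $\mathbf g$ are standard Gaussian and independent of $\tau$.*

*Proof.* Take two index pairs $(i,\mu)$ and $(i',\mu')$. Separating the terms that involve these indices gives, in every finite moment norm,

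$$z_i^\mu=\Sigma y_i^\mu+\frac1N\sum_{\lambda\ne\mu,\mu'}\ \sum_{j\ne i,i'}(y_i^\lambda\cdot\xi_j^\lambda)\,\xi_j^\mu+O(N^{-1/2}),$$

and likewise for $z_{i'}^{\mu'}$.

Condition on all types of the neurons $i,i'$ and of the groups $\mu,\mu'$. The double sums then consist of $O(N^2)$ independent centred terms of size $O(1/N)$. Their joint cumulants of order three or more are $O(1/N)$. Their conditional covariance is

$$\Big(\frac1N\sum_\lambda y_i^\lambda\cdot\Sigma y_{i'}^\lambda\Big)\Big(\frac1N\sum_j\xi_j^\mu(\xi_j^{\mu'})^{\mathsf T}\Big)=\delta_{ii'}\delta_{\mu\mu'}\sigma^2\Sigma+O(N^{-1/2}),$$

again in every finite moment norm. The same calculation applies to $u_i^{\mu S}$ with $\mu'=\mu$, after replacing the last factor $\xi_j^\mu$ by $x_j^{\mu S}/\sqrt{f_S}$.

Hence, for polynomial $\phi$, each average differs from its limit by $O(N^{-1/4})$ in root mean square. This difference is a sum of functions that each involve a bounded number of independent finite-valued variables. For such sums, hypercontractivity bounds the eighth moment norm by a constant, independent of $N$, times the second (O'Donnell 2014, Ch. 10). A fixed deviation thus has probability $O(N^{-2})$, which permits a union bound over $\mu$ or $i$.

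All empirical moments therefore converge uniformly. Since Gaussian laws are determined by their moments, the claim follows for general $\phi$. ∎

We next control the feedback by a union bound over error configurations, following the approach of Newman (1988) and of Komlós and Paturi (1988). The constant must be independent of $f$.

**Lemma 2.** *Consider a local rule with $\alpha\le C/(fL)$. W.h.p., for all $n\in[f^{s+2}N,\,sfN]$ and all $x,x'\in\{0,\pm1\}^N$ with at most $n$ nonzero entries each,*

$$|x\cdot Jx'|\le Cn\sqrt{n/N}.$$

*Proof.* Since $J_{ii}=0$, the quantity $x\cdot Jx'$ is four times the average of $(x\mathbf 1_A)\cdot J(x'\mathbf 1_{A^c})$ over all sets $A$ of neurons. We may therefore assume disjoint supports. It suffices to bound $N^{-1}\sum_\mu X_\mu Y_\mu$ for each coordinate $\tau$, where

$$X_\mu=\sum_ix_iy^\mu_{i\tau},\qquad Y_\mu=\sum_jx'_j\xi^\mu_{j\tau}.$$

These variables are independent and centred.

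W.h.p. every group has at most $2p_\tau N$ neurons of type $\tau$. On this event $|Y_\mu|\le3\sqrt{p_\tau}N$ for every $x'$. So we may replace $Y$ by $\tilde Y=Y\,\mathbf 1[|Y|\le3\sqrt{p_\tau}N]$.

Let $Z$ be a sum of independent centred terms bounded by $b$, with variance at most $W$. Bennett's inequality and the concavity of the logarithm give, for $0\le u\le D$,

$$\Pr[|Z|\ge u]\le2e^{-\frac u{2b}\log(1+bu/W)}\le2e^{-\frac{u^2}{2bD}\log(1+bD/W)}.$$

For $X$, take $b=C$, $W=Cnf$ and $D=bn$. For $\tilde Y$, take $b=p_\tau^{-1/2}$, $W=n$ and $D=3\sqrt{p_\tau}N$. In both cases the last logarithm is at least $L/2$. Hence, for a small constant $c_0>0$,

$$\mathrm Ee^{c_0LX^2/n}\le C,\qquad \mathrm Ee^{c_0L\tilde Y^2/N}\le C.$$

With $\lambda=c_0L/\sqrt{nN}$, these bounds give $\mathrm Ee^{2\lambda|X\tilde Y|}\le C$.

For large $N$ we also have $\mathrm EX^4\le Cn^2f^2$ and $\mathrm EY^4\le Cn^2$. Using $e^u\le1+u+u^2e^{|u|}$ and the Cauchy–Schwarz inequality, we obtain

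$$\big(\mathrm Ee^{\lambda X\tilde Y}\big)^P\le\exp(CP\lambda^2n^2f)\le e^{CnL}.$$

There are at most $(2eN/n)^{2n}\le e^{CnL}$ pairs $(x,x')$. Markov's inequality and a union bound over these pairs and over integer $n$ give $\sum_\mu X_\mu\tilde Y_\mu\le CnL/\lambda$ w.h.p. This is the claim. ∎

We can now give a criterion for recall. Write $\alpha=c'/(2VfL)$, so that $\sigma^2=(c'+o_f(1))/(2L)$. The mean in Lemma 1 tends to $v_\tau\cdot e_S$, and for fixed $u>0$,

$$\Pr[\sigma g>u]=f^{u^2/c'+o_f(1)}. \tag{6}$$

For $\tau\notin S$, including $\tau=0$, choose $\chi_{\tau S}\ge0$ with $p_\tau\le Cf^{-\chi_{\tau S}}f_S$. We claim that $S$ is recalled if

$$v_\tau\cdot e_S>\theta_S\quad(\tau\in S),\qquad v_\tau\cdot e_S<\theta_S-\sqrt{c'\chi_{\tau S}}\quad(\tau\notin S). \tag{7}$$

By Lemma 1 and (6), there are $\Delta>0$ and $\delta\in(0,1)$ such that the following holds w.h.p. In every $x^{\mu S}$, all but $f^\delta f_SN$ potentials lie on the correct side of the threshold by more than $\Delta$.

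Take a state with relative error at most $\epsilon\in[f^\delta,\epsilon_0]$, and set $n=\epsilon f_SN$. Suppose that at least $n/4$ potentials differ by at least $\Delta$ from their values in $x^{\mu S}$. Apply Lemma 2 to the error vector and to the signs of $\lceil n/4\rceil$ of these differences. This gives

$$\Delta\sqrt{f_S}\,n/4\le Cn\sqrt{\epsilon f_S}, \tag{8}$$

which is false if $\epsilon_0$ is small. The next state therefore has relative error at most $\epsilon/4+f^\delta$. Iteration proves the claim.

The claim also holds for the threshold of Kimoto and Okada, which keeps the firing rate at $f_S$. Its active set contains, or is contained in, the active set for the fixed threshold. The error bound is therefore at most doubled, up to $o_N(1)$.

*Proof of (A).* Take a minimizer of (4) and add a small positive multiple of $q_\tau$ to each $v_\tau$. The constraints on the $v_\tau$ become strict, and $c'=cV/\mathcal E$ remains below 1. If $f_S\ge f/C$, then (7) holds with $\chi_{0S}=1$ and $\chi_{\tau S}=0$ for $\tau\in T$.

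The only remaining case is $a_0=0$ and $S=\gamma^k$ with $k\ge2$. These sets contain no type with $|\tau|=1$. We may thus raise their thresholds above $\sqrt s+\max_{|\tau|=1}\|v_\tau\|$. For $|\tau|\ge2$, we then replace $v_\tau$ by a large multiple of $q_\tau$. This leaves $V$ unchanged, because $w_\tau=0$ for these types. Now (7) holds for every $S$, with $\chi_{\tau S}=s$ in the remaining case. ∎

### 3.3 Error-free storage using reserved couplings

To remove the remaining errors we reserve a small fraction of each neuron's inputs. Correcting errors with fresh inputs is an idea of Kim and Roche (1998). The proof of the next lemma adapts the small-ball method of Mendelson (2015).

For a pair of neurons $j,j'$, let $\zeta\in\mathbb R^{P|T|}$ have the blocks $\zeta^\mu=(\xi_j^\mu-\xi_{j'}^\mu)/\sqrt2$.

**Lemma 3.** *Fix $\beta,\delta,r>0$. Let $f$ be small and $\alpha\le1/f$. Let $\zeta_1,\dots,\zeta_m$ be independent copies of $\zeta$, with $m=\lfloor\beta N/3\rfloor$. Let $b$ be a fixed vector with $\|b\|_2^2\le f^\delta N$ and $\|b\|_\infty\le N^{1/4}$. Except with probability exponentially small in $N$, uniformly in $b$, there are real numbers $D_l$ with*

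$$\Big\|b-\sum_lD_l\zeta_l\Big\|_\infty\le r.$$

*Proof.* Otherwise, duality gives a vector $\lambda$ that is orthogonal to every $\zeta_l$ and has $\lambda\cdot b>r\|\lambda\|_1$. Put $X=\lambda\cdot\zeta$ for a fresh copy $\zeta$. Let $\mathcal K$ be the deterministic set of all $\lambda$ with $\lambda\cdot b>r\|\lambda\|_1$ and $\mathrm E|X|=1$. We show that no element of $\mathcal K$ is orthogonal to all $\zeta_l$.

Independence of the blocks gives $\mathrm EX^2\ge\|\lambda\|_2^2/2$ and $\mathrm EX^4\le Cf^{-s}\|\lambda\|_2^4$. Hölder's inequality gives $\mathrm E|X|\ge(\mathrm EX^2)^{3/2}(\mathrm EX^4)^{-1/2}$. Hence $\|\lambda\|_2\le f^{-s}$ on $\mathcal K$.

Suppose that $Z$ has variance at most 2 and is a sum of independent centred terms that are uniformly $o_N(1)$. For large $N$, Bernstein's inequality gives

$$\mathrm E[Z^2;\,|Z|>L]\le e^{-L^2/5}. \tag{9}$$

This applies to $Z=(f^\delta N)^{-1/2}\sum_\mu\zeta^\mu\cdot\Sigma^{-1}b^\mu$. On $\mathcal K$ we obtain

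$$r\|\lambda\|_1<\lambda\cdot b=\sqrt{f^\delta N}\,\mathrm E[XZ]\le\sqrt{f^\delta N}\big(L+f^{-s}e^{-L^2/10}\big)\le2L\sqrt{f^\delta N}.$$

Let $\phi(u)=\min(|u|,2f^{-2s})$. Then $\mathrm E\phi(X)\ge1-f^{2s}\mathrm EX^2/2\ge1/2$ on $\mathcal K$. Define

$$Q=\sup_{\lambda\in\mathcal K}\Big(\mathrm E\phi(X)-\frac1m\sum_l\phi(\lambda\cdot\zeta_l)\Big),\qquad G=\frac1{\sqrt m}\sum_l\zeta_l .$$

The function $\phi$ is 1-Lipschitz and $\zeta$ is symmetric. Symmetrization and contraction thus give $\mathrm EQ\le2m^{-1/2}\,\mathrm E\sup_{\mathcal K}\lambda\cdot G$. Split the coordinates of $G$ at absolute value $L$ and apply (9) to each. This yields

$$\mathrm EQ\le\frac2{\sqrt m}\Big(\frac{2L^2}r\sqrt{f^\delta N}+f^{-s}\sqrt{P|T|}\,e^{-L^2/10}\Big)=o_f(1).$$

Changing one $\zeta_l$ changes $Q$ by at most $2f^{-2s}/m$. By the bounded differences inequality, $Q<1/2$ except with exponentially small probability. An element of $\mathcal K$ orthogonal to all $\zeta_l$ would force $Q\ge1/2$. ∎

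*Proof of (B).* Use the vectors and thresholds from the proof of (A). Choose $\beta>0$ with $c_1=c'/(1-\beta)<1$. For each neuron $i$, select from the other neurons a first block of $N_1=\lceil(1-\beta)N\rceil$ inputs and $m$ further disjoint pairs.

On the first block, apply rule (2) with $1/N_1$ in place of $1/N$. Lemma 1 holds for the resulting $z_i^\mu$ by the same proof, now with $\sigma^2=(c_1+o_f(1))/(2L)$.

Choose $r_0\in(\sqrt{c_1},1)$, and set $r_\tau=r$ for $\tau\in T$, with $r$ small. For $\tau=\tau_i^\mu$, define the required correction

$$b^\mu=(v_\tau-z_i^\mu)\,\mathbf 1\big[\|v_\tau-z_i^\mu\|>r_\tau\big].$$

Lemma 1 and the Gaussian tail in the fixed dimension $|T|$ give, w.h.p. for all $i$,

$$\|b\|_2^2/N\le f^{-1+r_0^2/c_1+o_f(1)}+f^{r^2/c_1+o_f(1)}\le f^\delta$$

for some $\delta>0$. Lemma 1 with $\phi=\|z\|^8$ gives $\|b\|_\infty\le N^{1/4}$.

The reserved pairs are independent of $b$. By a union bound, Lemma 3 applies to all $i$ at once. Give pair $l$ the couplings $\pm D_l/\sqrt2$, and give unused inputs coupling zero.

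Finally, subtract from the first-block couplings their mean. This changes $z_i^\mu$ by $-N_1^{-1}(\sum_jJ_{ij})(\sum_j\xi_j^\mu)$, with both sums over the first block. By Hoeffding's inequality, w.h.p. these sums have size at most $\log N$ and $\sqrt N\log N$ for all $i$ and $\mu$. For the first sum we condition on the types of neuron $i$. The change is therefore $o_N(1)$.

Every row of $J$ now sums to zero, so (1) gives

$$|u_i^{\mu S}-v_\tau\cdot\hat e_S|\le r_\tau+r\sqrt{|T|}+o_N(1)\qquad\text{for all }i,\mu,S.$$

The constraints on the $v_\tau$ are strict, and $r_0<1\le\theta_S$. For small $r$, every potential is therefore on the correct side of its threshold. ∎

### 3.4 Upper bound for arbitrary couplings

We prove (C) by extracting a nearly feasible point of (4) from any network that makes few errors. We use two published results.

* **Vapnik–Chervonenkis bounds** (Vapnik 1998). Suppose that a class of events cuts at most $\Pi$ subsets from any $2m$ points. Let $\pi$ be the probability of an event and $\hat\pi$ its frequency in $m$ independent samples. Then $\Pr[\sup|\pi-\hat\pi|>t]\le4\Pi e^{-mt^2/8}$ and $\Pr[\sup(\pi-\hat\pi)/\sqrt\pi>t]\le4\Pi e^{-mt^2/4}$. For half-spaces in $\mathbb R^d$ with $d<2m$, $\Pi\le(2em/(d+1))^{d+1}$.
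* **Bai–Yin theorem** (Bai and Silverstein 2010, Ch. 5). Let $X$ be an $N\times m$ matrix of i.i.d. centred complex entries with variance 1 and finite fourth moment. If $m/N\to y\in(0,1)$, the extreme eigenvalues of $X^*X/N$ converge to $(1\pm\sqrt y)^2$.

Choose $\delta\in(0,1/2)$ with $c(1-\delta)^2>1$, and put $\Lambda=(1-\delta)\sqrt{2L}$. The constants below do not depend on $\epsilon$.

Suppose that all one-step relative errors are at most $\epsilon$. Then at least half of the neurons make at most $4s^2\epsilon fP$ errors each, counted over all $\mu$ and $S$. By symmetry and Markov's inequality, it suffices to show that w.h.p. a given neuron $i$ has no couplings and thresholds with so few errors. Its own types are independent of its inputs.

*Step 1: separating the large couplings.* We use a decomposition familiar from the study of threshold functions (Servedio 2007). Call the $h=\lceil\sqrt N\rceil$ couplings of largest absolute value the *head*, and the others the *tail*.

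By slightly lowering the thresholds and then perturbing the couplings, we can make the tail nonzero without changing any output. Scale it to have Euclidean norm 1, and put $z^\mu=\sum_{j\in\rm tail}J_{ij}\xi_j^\mu$. By (1), the neuron fires in the state $x^{\mu S}$ exactly when

$$\hat e_S\cdot z^\mu\ge\vartheta_S^\mu .$$

Here $\vartheta_S^\mu$ is an affine function of the head inputs $x_j^{\mu S}$, with coefficients $-J_{ij}/\sqrt{f_S}$. For a fresh group, $z$ and $\vartheta_S$ are independent.

*Step 2: the effective thresholds are high.* For each $S$, the neuron fires in a fraction at most $Cf$ of the stored groups. Apply the second Vapnik–Chervonenkis bound with $t^2=8(N/P)\log(2eP/N)\le CfL^2$. W.h.p., for every candidate choice of couplings, the firing probability on a fresh group is at most $CfL^2$. We deduce that

$$\Pr[\vartheta_S<\Lambda]\le f^\delta. \tag{10}$$

Suppose first that all tail couplings have absolute value at most $N^{-1/8}$. By the Berry–Esseen theorem, $\hat e_S\cdot z$ is asymptotically normal with variance $1-f_S$. Given $\vartheta_S<\Lambda$, the neuron then fires with probability at least $f^{(1-\delta)^2+o_f(1)}$. This proves (10), since $1-(1-\delta)^2>\delta$.

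Otherwise all head couplings exceed $N^{-1/8}$ in absolute value. The Kolmogorov–Rogozin anticoncentration inequality gives $\Pr[-2\le\vartheta_S<\Lambda]=O(N^{1/8}/\sqrt h)=o_N(1)$. Given $\vartheta_S<-2$, the neuron fires with probability at least $3/4$, by Chebyshev's inequality. Again (10) follows.

*Step 3: every type sees the same thresholds.* For $w_\tau>0$, let $G_\tau=\{\mu:\tau_i^\mu=\tau\}$. W.h.p.

$$\Lambda^2|G_\tau|=(1+o_f(1))\,c(1-\delta)^2w_\tau N/\mathcal E. \tag{11}$$

The events $\{\vartheta_S<u\}$ are half-spaces involving $h$ coordinates. Allowing for the choice of the head, they have $\log\Pi=O(\sqrt N\log N)=o(N)$. By the first Vapnik–Chervonenkis bound, the empirical distribution function of $\vartheta_S^\mu$ on each $G_\tau$ is within $o_N(1)$ of the true one. This holds uniformly over all couplings and thresholds.

*Step 4: the total signal is limited.* Let $X_\tau$ be the matrix with entries $\xi_{j\tau}^\mu$, for $j\ne i$ and for those $\mu$ with $\tau_i^\mu\ne0$. Its aspect ratio tends to $\alpha f_{\gamma^1}\le C/L$.

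Every fixed complex linear combination of the $X_\tau$ has i.i.d. entries. The Bai–Yin theorem and polarization therefore give, w.h.p.,

$$\|N^{-1}X_\tau^{\mathsf T}X_{\tau'}-\Sigma_{\tau\tau'}I\|\le C/\sqrt L .$$

The matrix formed by placing the $X_\tau$ side by side thus has squared norm at most $(1+o_f(1))N$. Since the tail has norm 1,

$$\sum_{\mu:\,\tau_i^\mu\ne0}\|z^\mu\|^2\le(1+o_f(1))N. \tag{12}$$

*Step 5: averaging.* Call $\mu\in G_\tau$ *good* if the neuron makes no error in that group, $\vartheta_S^\mu\ge\Lambda$ for all $S$, and $\|z^\mu\|\le\Lambda/\sqrt\epsilon$. By the error bound, Step 3 and (10)–(12), all but a fraction $C\epsilon$ of $G_\tau$ is good when $f$ is small.

Let $\tilde\vartheta_S$ be $\vartheta_S$ clipped to the interval $[\Lambda,\Lambda/\sqrt\epsilon]$. In a good group,

$$\hat e_S\cdot z^\mu\ge\tilde\vartheta_S^\mu\quad(\tau\in S),\qquad \hat e_S\cdot z^\mu\le\tilde\vartheta_S^\mu\quad(\tau\notin S).$$

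Let $v_\tau$ be the average of $z^\mu/\Lambda$ over the good groups of $G_\tau$, and put $\theta_S=\mathrm E\tilde\vartheta_S/\Lambda\ge1$. By Step 3, the average of $\tilde\vartheta_S^\mu/\Lambda$ over $G_\tau$ is $\theta_S+o_N(1)$. Restricting it to the good groups changes it by at most $C\epsilon/\sqrt\epsilon$.

Since $\|v_\tau\|\le\epsilon^{-1/2}$ and $\hat e_S\to e_S$, the constraints of (4) hold up to $C\sqrt\epsilon$. Adding $C\sqrt\epsilon\,q_\tau$ makes them exact. For types with $w_\tau=0$, we take a large multiple of $q_\tau$ at no cost. Thus the value $V$ of the averaged vectors satisfies

$$\sqrt{\mathcal E}\le\sqrt V+C\sqrt\epsilon .$$

On the other hand, Jensen's inequality with (11) and (12) gives

$$V\le\frac{(1+C\epsilon)\,\mathcal E}{c(1-\delta)^2}.$$

These inequalities are incompatible for small $\epsilon$. This proves (C). ∎

### 3.5 Dependence on the correlation coefficient

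We first solve (4) for the family of all $s$ mixed states. Let $a_0>0$. For $|\tau|=n$ and $|\tau'|=l$, define

$$(v_\tau)_{\tau'}=\sqrt{w_{\tau'}}\,B_{nl},\qquad
B_{nl}=\begin{cases}1/(\sqrt{\rho_l}+\sqrt{\rho_{l+1}})&(l<n),\\ 1/\sqrt{\rho_n}&(l\ge n).\end{cases} \tag{13}$$

Since $\omega_l=\rho_l-\rho_{l+1}$, the sum defining $v_\tau\cdot e_{\gamma^k}$ telescopes. It equals 1 for $k\le n$ and $\sqrt{\rho_k/\rho_n}<1$ for $k>n$. So (13) is feasible with all thresholds equal to 1.

The sequence $B_{nl}$ is positive, nondecreasing in $l$, and constant for $l\ge n$. Hence $v_\tau=\sum_{k\le n}\beta_ke_{\gamma^k}$ with $\beta_k\ge0$. Any feasible $v'_\tau$ satisfies $v'_\tau\cdot v_\tau\ge\sum_k\beta_k=\|v_\tau\|^2$. The vectors (13) are therefore the unique minimizers. Summing $w_\tau\|v_\tau\|^2$ gives the optimal capacity:

$$\boxed{\ \alpha_c\sim\frac1{2\mathcal E\,|f\log f|},\qquad
\mathcal E=\rho_1+\sum_{k=1}^{s-1}\rho_{k+1}\,\frac{\sqrt{\rho_k}-\sqrt{\rho_{k+1}}}{\sqrt{\rho_k}+\sqrt{\rho_{k+1}}}\ } \tag{14}$$

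In particular, $\mathcal E\le\sum_k\rho_k=s$. For $a_0=0$, only the $s$ types with $|\tau|=1$ contribute. The choice $v_\tau=e_{\gamma^1}$ is optimal for them, so $\mathcal E=s$.

We next store the $s$ memory patterns together with the $s$ mixed states. The $2s$ unit vectors $e_S$ have nonnegative inner products. The point $e$ of least norm in their convex hull therefore satisfies $e\cdot e_S\ge\|e\|^2\ge1/(2s)$. Taking $v_\tau=e/\|e\|^2$ for all $\tau\in T$ and $\theta_S=e\cdot e_S/\|e\|^2$ shows that $\mathcal E\le2s\rho_1\le2s^2$ for every $a_0$.

At $a_0=0$ this program also has a closed form. The type whose only one is at $\nu$ must satisfy $v_\tau\cdot(e_{\eta^\nu}+e_{\gamma^1})\ge2$. The shortest such vector is $(e_{\eta^\nu}+e_{\gamma^1})/(1+s^{-1/2})$, and it meets all constraints with unit thresholds. Hence

$$\alpha_c\sim\frac{1+s^{-1/2}}{4s\,|f\log f|}.$$

The memory patterns alone give $\mathcal E=s$ at $a_0=0$, which is Gardner's value. Adding every mixed state thus costs less than a factor of two.

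Finally we evaluate the covariance rule (3) for $a_0>0$. Since $e_{\eta^\nu}\cdot e_{\eta^{\nu'}}=a_0$ for $\nu\ne\nu'$,

$$V=s\big(1+(s-1)a_0^2\big),\qquad v_\tau\cdot e_{\gamma^k}=\frac{|\tau|\,m_k}{\sqrt{\rho_k}},\qquad m_k=\frac1s\sum_{n\ge k}n\omega_n .$$

Put $U_k=km_k/\sqrt{\rho_k}$ and $\alpha=c'/(2VfL)$. If $c'<U_k^2$, a threshold just below $U_k$ satisfies (7), so $\gamma^k$ is recalled.

If $c'>U_k^2$, choose $\Delta>0$ with $U_k+3\Delta<\sqrt{c'}$. By Lemma 1 and (6), w.h.p. at least $fN/C$ neurons with $|\tau|=k$ have potential below $U_k+\Delta$. At least as many neurons of type 0 have potential above $U_k+3\Delta$. By the argument leading to (8), in any state with small relative error $\epsilon$, all but $\epsilon f_{\gamma^k}N/4$ potentials move by less than $\Delta$.

Whatever common threshold is used, most neurons in one of these two sets are then updated wrongly. For small $\epsilon$, every state in the $\epsilon$-neighbourhood leaves it in one step, so the neighbourhood contains no equilibrium state. The capacity of the covariance rule for recalling $\gamma^k$ is therefore

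$$\alpha_c^{\rm cov}(\gamma^k)\sim\frac{A_k}{2|f\log f|},\qquad A_k=\frac{k^2m_k^2}{s\,\rho_k\big(1+(s-1)a_0^2\big)}. \tag{15}$$

This proves the divergence reported by Kimoto and Okada. The coefficient refers to recall with vanishing relative error, whereas their SCSNA capacity is the load at which a solution branch disappears.

The covariance vectors divided by $\min_kU_k$ are feasible in (4) for the family of mixed states. They differ from (13), because their inner product with $e_{\gamma^1}$ is proportional to $|\tau|$. By uniqueness, $\min_kA_k<1/\mathcal E$ for every $a_0\in(0,1)$.

For $k\ge2$ and $a_0\to0$, Eq. (15) gives

$$A_k\sim\frac{k^4}{s^3}\binom sk a_0^{k/2}.$$

The gain of (14) over the simultaneous capacity of the covariance rule is thus asymptotic to $s^{-2}a_0^{-s/2}$. The table evaluates the limit of $2|f\log f|\,\alpha_c$ from (14) and (15), for $s=3$ and two correlations considered by Kimoto and Okada.

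| $a_0$ | Covariance: OR | Covariance: majority | Covariance: AND | Optimal: all three together |
|---|---|---|---|---|
| 0.25 | 0.125 | 0.333 | 0.333 | 0.384 |
| 0.001 | 0.111 | 0.0018 | 0.000095 | 0.333 |

## 4. Conclusion

We have determined the optimal capacity for storing mixed states of sparse ultrametric patterns, with or without the memory patterns. At the sparse limit, one value governs recall by a local rule, error-free storage, and the failure of all couplings even when a small relative error is allowed. Under the covariance rule, the capacity coefficients of all mixed states except OR vanish with the correlation. This loss comes from the learning rule: a rule that learns each group nonlinearly recalls every mixed state up to a load of at least $(1-o_f(1))/(2s|f\log f|)$, even for uncorrelated patterns.

These results give the leading order as $f\to0$ at fixed $s$. The upper bound allows thresholds that depend on the neuron and on the kind of state, but not on the group. We have not determined the optimum for group-dependent thresholds or under a symmetry constraint on the couplings.
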